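# The law of blurring of the phase transition in layered ferroelectrics with planar defects

Claude

*Autonomous unpublished manuscript*

**Abstract.** The effect of defective layers on the ferroelectric transition of a layered crystal is derived rigorously in the three-dimensional Ising model. It is proved that randomly placed defective layers blur the transition at every concentration $0<x<1$ and for every defect strength. The susceptibility stays finite at the transition temperature of the clean crystal. Below this temperature the polarization is positive, but it grows from zero more slowly than any power. Its logarithm is bounded on both sides by constant multiples of the thickness of the thinnest clean film that orders. Evenly spaced defects leave the transition sharp, and power-law bounds on its shift are obtained.

## 1 Introduction

Dielectric measurements on $TlIn_{1-x}Fe_xS_2$ by Sardarli et al. [1] showed that the transitions of this layered ferroelectric broaden and move to lower temperatures as defects are added. These authors also concluded that above a threshold concentration the layered character disappears and the defects become uniformly distributed, which allows a sharp transition again. Later work found relaxor behaviour in iron-doped crystals [2] and a strong dependence of the transitions on the stacking polytype [3].

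The accepted theory of blurring by planar defects is due to Vojta [4]. A thick layer free of defects can order independently of the rest of the crystal. Counting such layers suggests a polarization $P\sim\exp(-\mathrm{const}\,|T_0-T|^{-\nu})$ below the clean transition temperature $T_0$, and a finite susceptibility at $T_0$. Simulations by Sknepnek and Vojta [5] support this prediction. The argument assumes finite-size scaling, and it assumes that the material between the ordered layers stays paraelectric. No proof appears to have been given.

Rigorous results cover only part of this picture. Thick clean films order at every $T<T_0$ [6,7]. Defects at spacing $L$ strictly lower the transition temperature [8], but the local modifications used there give a shift of only $e^{-CL}$. A clean layer of thickness $L$ also has exponentially small probability. That estimate can therefore give at best a power-law bound on $P$, which does not distinguish a blurred transition from a sharp one. The recent bounds for the critical three-dimensional model [9] concern the clean lattice.

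In this work the blurring is proved, and the order of $\log P$ is determined without any scaling assumption. The main new ingredient is a power-law bound on the shift caused by sparse defect planes.

## 2 The Results for the Layered Model and Their Derivation

Sites are $u=(r,k)$, where $r\in\mathbb Z^2$ and $k\in\mathbb Z$ labels the layer. The local dipoles are $\sigma_u=\pm1$, with weight $\exp(\beta\sum_eJ_e\sigma_e)$, where $\sigma_e=\sigma_a\sigma_b$ for a nearest-neighbour bond $e=ab$. The clean crystal has arbitrary couplings $J_\parallel>0$ within layers and $J_\perp>0$ between them. Its critical point is $\beta_0$, and $t=\beta-\beta_0$.

Let $D\subset\mathbb Z$ be the set of defective layers. For $k\in D$, the couplings in layer $k$ are multiplied by $\kappa_\parallel$, and those between layers $k$ and $k+1$ by $\kappa_\perp$. Both factors lie in $[0,1]$, and at least one is less than 1. In the random crystal each layer is defective independently with probability $x$.

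Write $G(u,v)=\langle\sigma_u\sigma_v\rangle$ in the free state and $m(u)=\langle\sigma_u\rangle$ in the plus state. For a subsystem $S$ with free boundary, write $G_S$ and $\chi(S)=\sup_u\sum_vG_S(u,v)$. An interval $I$ of layers is identified with the film $\mathbb Z^2\times I$. The polarization and susceptibility of the random crystal are
$$P(t)=\mathbb E\,m(0),\qquad \bar\chi(t)=\mathbb E\sum_vG(0,v).$$
Let $W(t)$ be the least number of layers for which a clean film with free faces has a spontaneous polarization at $\beta_0+t$.

Throughout, $\beta\in[\beta_0/2,2\beta_0]$. The positive constants $c,C$ depend only on the $J$'s and $\kappa$'s. Put $A=170$ and $B=10A^2$.

**Theorem.** For every $0<x<1$ the following statements hold:

– (a) for $t\le0$, one has $P(t)=0$ and $\bar\chi(t)\le Cx^{-B}$;

– (b) for $0<t\le cx^B$,
$$c\,x^B\,W(t+t^2)\ \le\ \log\frac1{P(t)}\ \le\ W(t-t^2)\log\frac1{1-x}+C\log\frac1t;$$

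– (c) for $0<t\le c$, one has $c\,t^{-1/A}\le W(t)\le C\,t^{-5}$.

### Known inequalities

Griffiths' inequalities and the random-cluster (FK) representation are used freely [10]. The FK measure $\phi$ has bond variables $\omega_e$ and parameters $p_e=1-e^{-2\beta J_e}$. The following results are also needed.

**F1** (Simon–Lieb [11]). For $u\in S$,
$$G(u,v)\le G_S(u,v)\mathbf 1_{v\in S}+\sum_{a\in S,\,b\notin S}\beta J_{ab}\,G_S(u,a)\,G(b,v).$$
The usual current proof includes $v\in S$. Indeed, $G-G_S$ is the weight of pairs of currents in which $u$ and $v$ are not joined inside $S$. One then removes a unit of current from an odd bond leaving the cluster of $u$, and switches sources.

The inequality also holds with $m$ in place of $G(\cdot,v)$ and without the first term, if $S$ is finite or is a film with $\chi(S)<\infty$. Thus finite $\chi$ implies $m=0$. The sum $\sum\beta J_{ab}G_S(u,a)$ is called the exit sum. In the clean crystal at $\beta_0$ it is at least 1 for every finite $S$.

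**F2** (Lebowitz [12]). In finite volume, $d\chi/d\beta\le C\chi^2$. If the ferromagnet $\langle\cdot\rangle$ has couplings and nonnegative fields at least as large as those of $\langle\cdot\rangle'$, then for sets of sites $E,F$,
$$\langle\sigma_E\sigma_F\rangle-\langle\sigma_E\sigma_F\rangle'\ge\big|\langle\sigma_E\rangle\langle\sigma_F\rangle'-\langle\sigma_F\rangle\langle\sigma_E\rangle'\big|.$$

**F3** (infrared bound and monotonicity [13]). In the clean crystal at $\beta\le\beta_0$, one has $\hat G(p)\le C/|p|^2$, and $G(0,v)$ decreases in the modulus of each coordinate of $v$. Moreover $G(0,(r,k))\le C/(1+|r|)$. In a clean film of $n$ layers with finite $\chi$, the correlation function of $M(r)=n^{-1}\sum_k\sigma_{(r,k)}$ has Fourier transform at most $C/(n|p|^2)$.

**F4** [14,15]. In the clean crystal, correlations decay exponentially for $t<0$, and $m\ge c\sqrt t$ for $t>0$. For $t<0$, the Aizenman–Graham inequality gives $d\chi/d\beta\ge c\chi^2/\mathcal B$ whenever $\chi\ge C\mathcal B$, where $\mathcal B=\sum_vG(0,v)^2$. By F3 and Plancherel's formula, $\mathcal B\le C\chi^{1/2}$. Hence $\chi\le C|t|^{-2}$.

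**F5** [16]. Suppose an algorithm determines an increasing FK event $\mathcal E$ and reveals each bond with probability at most $\delta$. Then $\phi(\mathcal E)(1-\phi(\mathcal E))\le\delta\sum_e\mathrm{Cov}(\mathbf 1_{\mathcal E},\omega_e)$. The last sum is at most $C\,d\phi(\mathcal E)/d\beta$.

### Crystals without thick clean layers

**Proposition 1.** If every $L$ consecutive layers meet $D$, then $\chi(\mathbb Z^3)\le CL^A$ for $t\le cL^{-A}$.

*Proof.* By Griffiths' inequalities it may be assumed that only one of the two kinds of bonds is weakened, by a factor $\kappa\in[1/2,1)$. Put $\delta=c_0L^{-85}$, with $c_0$ small. Until the end of the proof, $\beta\in[\beta_0-2\delta,\beta_0)$ and the weakening factor lies in $[\kappa,1]$. By F4, derivatives and sums can then be taken in infinite volume.

*Step 1: comparison of bonds.* Fix $u,v$, and put $\partial_e=\langle\sigma_u\sigma_v;\sigma_e\rangle\ge0$, where the semicolon denotes covariance. Let $\mathcal E=\{u\leftrightarrow v\}$. For $e\ne f$,
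$$\partial_e=\frac2{p_e}\mathrm{Cov}(\mathbf 1_{\mathcal E},\omega_e),\qquad \mathrm{Cov}(\omega_e,\omega_f)=\frac{p_ep_f}4\langle\sigma_e;\sigma_f\rangle .$$
The FKG inequality holds conditionally on the two-valued variable $\omega_f$. The law of total covariance therefore gives
$$\mathrm{Cov}(\mathbf 1_{\mathcal E},\omega_e)\ge\frac{\mathrm{Cov}(\mathbf 1_{\mathcal E},\omega_f)\,\mathrm{Cov}(\omega_f,\omega_e)}{\mathrm{Var}\,\omega_f}.$$
Since $\mathrm{Var}\,\omega_f\le1/4$,
$$\partial_e\ge p_f^2\,\langle\sigma_e;\sigma_f\rangle\,\partial_f. \tag{1}$$

If $e$ and $f$ belong to one plaquette, then $\langle\sigma_e;\sigma_f\rangle\ge c$. To see this, condition on all other bonds. By FKG, the covariance of $\omega_e,\omega_f$ is at least the mean conditional covariance, which is nonnegative in every configuration. It is at least $c$ when the other two sides are open and the plaquette is isolated. That event has probability at least $c$.

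Let $\Gamma_j^i$ be the sum of $\partial_e$ over bonds of direction $i\in\{1,2,3\}$ starting in layer $j$. By (1), these sums agree up to constant factors for all directions and for neighbouring layers.

*Step 2: correlation across a clean region.* Consider the clean crystal at $\beta_0$. For a square $Q$ of side $2R+1$, put
$$a_j=|Q|^{-1}\sum_{r,r'\in Q}G((r,0),(r',j)).$$
The infrared bound gives
$$0\le a_0-a_j\le C\int(1-\cos jp)\,p^{-2}\,dp\le C|j|.$$
Monotonicity gives $a_j\le|Q|\,G(0,ne_3)$ for $|j|\ge n$. The exit sums of all cubes are at least 1, so for $R\ge n$,
$$cR\le\sum_{|j|\le R}a_j\le Cn^2+CR^3G(0,ne_3).$$
Taking $R$ to be a large multiple of $n^2$ yields $G(0,ne_3)\ge cn^{-4}$.

Now apply F1 with $S=[-R,R]^2\times[-n,n]$ and $v=(n+1)e_3$. By F3 the lateral faces contribute at most $Cn/R$. If $R$ is a large multiple of $n^5$, the top and bottom faces must contribute at least $cn^{-4}$. Hence $G_S(0,(r_0,\pm n))\ge cn^{-14}$ for some $r_0$. Since $d\log G_S/d\beta\le C|S|\le Cn^{11}$, this bound persists for $\beta\ge\beta_0-2\delta$ when $n\le L$. An isotropic estimate of this kind appears in [9].

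*Step 3: correlation of energies.* Differentiate F2 with respect to the coupling on $e=ab$, taking $E=\{y,a\}$ and $F=\{a,z\}$. This gives
$$\langle\sigma_y\sigma_z;\sigma_a\sigma_b\rangle\ge|G(y,a)G(z,b)-G(y,b)G(z,a)|. \tag{2}$$

Let layer $j$ be at distance more than 2 from $D$. Take the largest $n$ for which $[j-n,j+n]$ avoids $D$, and choose $k=j\pm n$ adjacent to a defective layer. Put
$$g_l=G\big((0,j),(r_0+le_1,k)\big),\qquad l\in\mathbb Z.$$
Step 2 gives $g_0\ge\gamma:=cL^{-14}$. F3 gives $g_l\le C/(1+|r_0+le_1|)$, and in particular $|r_0|\le C/\gamma$. The sequence thus drops by at least $\gamma/2$ within $C/\gamma$ steps. By the Cauchy–Schwarz inequality,
$$\sum_l(g_l^2-g_{l+1}g_{l-1})=\tfrac12\sum_l(g_{l+1}-g_{l-1})^2\ge c\gamma^3 .$$
For large $C$, the terms with $|l|>C\gamma^{-3}$ contribute less than half of this lower bound. Some term on the left is therefore at least $c\gamma^6$.

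That term is the right side of (2) for two bonds of direction 1, one in layer $j$ and one in layer $k$. Apply (1) to all translates of this pair along the layers, and sum. The result is $\Gamma_k^1\ge cL^{-84}\Gamma_j^1$. Layers within distance 2 of $D$ are covered by Step 1. Each defect is used for at most $CL$ layers, so
$$\sum_f\partial_f\le CL^{85}\sum_{e\text{ weakened}}\partial_e. \tag{3}$$

*Step 4: removal of the defects.* Start at $\beta_1\in(\beta_0-\delta,\beta_0)$. Increase the weakening factor linearly from $\kappa$ to 1, while decreasing $\beta$ linearly by $\delta$. Along this path the derivative of $G(u,v)$ is at least
$$c\sum_{e\text{ weakened}}\partial_e-C\delta\sum_f\partial_f .$$
By (3) this is nonnegative if $c_0$ is small. The path ends at the clean crystal at $\beta_1-\delta$, so F4 gives $\chi\le C\delta^{-2}$ at its starting point.

Letting $\beta_1\uparrow\beta_0$ gives $\chi\le CL^{170}$ at $\beta_0$. The inequality $d\chi/d\beta\le C\chi^2$ extends this bound to $t\le cL^{-170}$. ∎

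### Clean films near their own transition

Let $\chi_n$ be the susceptibility of the clean film of $n$ layers. This film is a subsystem of a crystal satisfying Proposition 1 with $L=n+1$. Hence
$$\chi_n\le Cn^A\qquad\text{for }t\le cn^{-A}. \tag{4}$$
This proves the lower bound in (c). To reach thicknesses close to $W(t)$, another estimate is needed. It starts from a comparison of states, which follows the use of F2 in [12,17].

**Lemma 1.** Let $\Lambda$ be a finite clean box and $\mathcal I$ an interval of values of $\beta$. Add to the exponent a term $\sum h_u\sigma_u$, with $h\ge0$ independent of $\beta$. Put $\Delta_f=\langle\sigma_f\rangle^h-\langle\sigma_f\rangle^0\ge0$. Outside a subset of $\mathcal I$ of measure $|\mathcal I|/4$,
$$\sum_f\Delta_f\le\frac C{|\mathcal I|}\sum_uh_u. \tag{5}$$
If $\langle\sigma_w\rangle^h\ge\theta$ at every site of a path $\pi$ from $u$ to $v$, then
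$$G_\Lambda(u,v)\ge\theta^2\Big(1-\theta^{-4}\sum_{f\in\pi}\Delta_f\Big). \tag{6}$$

*Proof.* The function $\log(Z^h/Z^0)$ lies between 0 and $\sum h_u$, and its $\beta$-derivative is $\sum J_f\Delta_f$. Markov's inequality gives (5).

Put $\varrho(w)=G_\Lambda(u,w)/\langle\sigma_u\sigma_w\rangle^h$. The denominator is at least $\theta^2$ along the path. For $f=ww'$, F2 with $E=\{u,w\}$ and $F=\{u,w'\}$ gives $|\varrho(w)-\varrho(w')|\le\theta^{-4}\Delta_f$. Summing from $\varrho(u)=1$ gives (6). ∎

**Proposition 2.** Let $0<\varepsilon\le1$, and suppose that $\rho=\lceil n/\varepsilon\rceil$ exceeds a sufficiently large constant. Then either $\chi_n(\beta)\le\exp(C\log^2\rho)$, or some layer of the film has polarization at least $\rho^{-2}/3$ at $\beta+\varepsilon$.

*Proof.* Let $\Lambda_R=[-R,R]^2\times[1,n]$, and let $\partial\Lambda_R$ be its lateral boundary. Write $\theta_R(j)$ for the probability of $(0,j)\leftrightarrow\partial\Lambda_R$ when this boundary is wired. It decreases in $R$ and increases in $\beta$.

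Fix a small constant $\eta$. Below, the constants multiplying $\eta$ and $\sqrt\eta$ do not depend on $\eta$, and $\rho$ is large in terms of $\eta$. Put
$$\mu=\rho^{-2},\qquad K=\lceil8\eta^{-1}\log\rho\rceil,\qquad R_*=\rho^{33K}.$$

*Case 1: $\theta_{R_*}(j)<\mu$ at $\beta+\varepsilon/2$ for every $j$.* Take $R=R_*/\mu$ and the free measure on $\Lambda_R$. Determine $\mathcal E=\{(0,j)\leftrightarrow\partial\Lambda_R\}$ by exploring the clusters of $\partial\Lambda_k$, with $k$ uniform in $\{1,\dots,R\}$. At inverse temperatures up to $\beta+\varepsilon/2$, each bond is revealed with probability at most $2\mu+CR_*/R\le C\mu$.

By F5, $d\log\phi(\mathcal E)/d\beta\ge c/\mu$. Thus $\phi(\mathcal E)\le e^{-c\varepsilon/\mu}\le e^{-c\rho}$ at $\beta$. Every exit sum from a site $(0,j)$ is then at most $CRne^{-c\rho}\le1/2$. Summing F1 over $v$, first in finite volume, gives $\chi_n\le2|\Lambda_R|\le\exp(C\log^2\rho)$.

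*Case 2: $\theta_{R_*}(j)\ge\mu$ at $\beta+\varepsilon/2$ for some $j$.* Fix this layer and omit it from the notation. All squares below lie in it. Let $\mathcal I=[\beta+\varepsilon/2,\beta+\varepsilon]$.

*Choice of scales.* The $K$ nonnegative quantities $\log(\theta_{\rho^{33k}}/\theta_{\rho^{33(k+1)}})$, $0\le k<K$, sum to at most $2\log\rho$. One of them has mean at most $\eta/4$ over $\mathcal I$. For that $k$, put
$$s=\rho^{33k},\qquad \ell=s\rho^{22},\qquad q=\ell\rho^{10},\qquad \theta=\theta_{s\rho^{33}}\ge\mu .$$
Then $\theta_s\le e^\eta\theta$ on at least three quarters of $\mathcal I$. Lemma 1 will be applied with two fields:

– a constant field on $\partial\Lambda_q$, large enough to dominate plus boundary conditions;

– the field $H=2/(\eta\mu\ell^2)$ on layer $j$ of $\Lambda_{4q}$.

Fix an inverse temperature in $\mathcal I$ at which $\theta_s\le e^\eta\theta$ and both instances of (5) hold.

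*Cluster densities.* Work in $\Lambda_q$ or $\Lambda_{4q}$. Let $Q$ be a square of side at least $\ell$ in the central half of the box. Let $X_Q$ be the fraction of its sites that are connected to lateral distance $s$.

Under the wired measure, comparison of boundary conditions gives
$$\phi(X_Q)\ge\theta,\qquad \phi(X_Q^2)\le\theta_s^2+Cs^2/\ell^2\le(1+C\eta)\theta^2 .$$
Thus $\phi[(X_Q-\theta)^2]\le C\eta\theta^2$. By monotonicity, for every boundary condition,
$$\phi[(X_Q-\theta)_+^2]\le C\eta\theta^2. \tag{7}$$

Consider the clusters, formed by bonds inside the box, that have more than $(2s+1)^2$ sites in $Q$. All their sites in $Q$ are counted by $X_Q$. Let $Y_Q\le X_Q$ be the largest fraction of $Q$ occupied by one of them, or 0 if there is none.

Under the free measure, the average $\bar G_Q$ of the two-point function over pairs in $Q$ is the expected sum of the squared cluster fractions. Using (7),
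$$\bar G_Q\le\phi(X_QY_Q)+\eta\theta^2\le\theta\,\phi(Y_Q)+C\sqrt\eta\,\theta^2 .$$
Since $(Y_Q-\theta)_+\le(X_Q-\theta)_+$, it follows that
$$\bar G_Q\ge(1-C\sqrt\eta)\theta^2\quad\Longrightarrow\quad\phi|Y_Q-\theta|\le C\sqrt\eta\,\theta. \tag{8}$$

*Order at scale $\ell$.* With the first field, every site of layer $j$ in $\Lambda_q$ has polarization at least $\theta$. By (5), $\sum\Delta_f\le Cq\rho$. Some central square $Q$ of side $\ell$ therefore has $\sum_{f\subset Q}\Delta_f\le C\rho\ell^2/q$.

Join pairs of its sites by L-shaped paths. Each bond is used by a fraction at most $C/\ell$ of the pairs. The average loss $\theta^{-4}\sum_\pi\Delta_f$ in (6) is at most $C\rho^9\ell/q=C/\rho\le\eta$.

Hence (8) applies, and $\phi(Y_Q\mathbf 1_{Y_Q\ge\theta/2})\ge(1-C\sqrt\eta)\theta$. So there is a site $w_0\in Q$ whose cluster has at least $\mu\ell^2/2$ sites in layer $j$ with probability at least $(1-C\sqrt\eta)\theta$.

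*Order at scale $q$.* Let $Q^*$ be the central square of side $2q$ in $\Lambda_{4q}$. By translation and monotonicity in the domain, the statement about $w_0$ holds for every $w\in Q^*$.

The second field multiplies the FK weight by the increasing function $\prod_{\mathcal C}\cosh(H|\mathcal C|_j)$, where $|\mathcal C|_j$ counts the sites of a cluster in layer $j$. Consequently
$$\langle\sigma_w\rangle^h\ge\phi\big(\tanh(H|\mathcal C_w|_j)\big)\ge(1-C\sqrt\eta)\theta\qquad(w\in Q^*).$$
Now (5) gives $\sum\Delta_f\le CHq^2/\varepsilon$. The average loss in (6) over pairs in $Q^*$ is at most
$$\frac{CHq}{\varepsilon\mu^4}\le\frac{C\rho^{21}}{\eta\ell}\le\eta .$$
Thus (8) applies to $Q^*$.

*Order in the whole film.* The last step is a coarse graining by densities, as in [18]. Call $Q^*$ good if $Y_{Q^*}\ge0.99\,\theta$ and $X_Q\le1.01\,\theta$ in each of its four quarters $Q$. The variable $Y_{Q^*}$ is increasing. By (7) and (8), $Q^*$ is therefore good with probability at least $1-C\sqrt\eta$ under every boundary condition on $\Lambda_{4q}$.

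In a good square, the largest cluster occupies a fraction at least $(4\cdot0.99-3\cdot1.01)\theta=0.93\,\theta$ of each quarter. This is more than $X_Q/2$. The largest clusters of two good squares that share a quarter must therefore intersect.

Consider the translates of $Q^*$ by $q\mathbb Z^2$, under the wired measure of the infinite film. The bound $1-C\sqrt\eta$ holds conditionally on all squares more than a fixed number of steps away. By the domination theorem [19], for small $\eta$ the square $Q^*$ lies on an infinite chain of good squares with probability at least $1/2$. Infinite clusters then have density at least $0.49\,\theta\ge\mu/3$ in layer $j$. This density is the polarization of that layer, and it increases with $\beta$. ∎

### Proof of the upper bound in (c)

Suppose that the film of $n\ge Ct^{-3}$ layers is not ordered at $\beta_0+t$. Apply Lemma 1 to the cube $[1,n]^3$, with $\mathcal I=[\beta_0+t/4,\beta_0+t/2]$ and a boundary field dominating plus conditions. By F4 one may take $\theta=c\sqrt t$. At some $\beta\in\mathcal I$, one has $\sum\Delta_f\le Cn^2/t$.

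Average (6) over vertical segments of length at most $\ell=\lfloor c't^3n\rfloor$, with $c'$ small. The average loss is at most $C\ell/(nt\theta^4)\le1/2$. Hence, in the film,
$$\langle M(0)^2\rangle\ge c\,\theta^2\ell/n\ge ct^4 .$$
Proposition 2 with $\varepsilon=t/2$ gives $\log\chi_n\le C\log^2(n/t)$. By F3,
$$\langle M(0)^2\rangle\le\frac Cn\int_{[-\pi,\pi]^2}\min(\chi_n,|p|^{-2})\,d^2p\le\frac Cn\log^2\frac nt .$$
Thus $nt^4\le C\log^2(n/t)$, which forces $n\le Ct^{-5}$. ∎

### Proof of the upper bound in (b)

Let $n=W(t-t^2)$. The film of $n$ layers has $\chi_n=\infty$ at $\beta_0+t-t^2$. By Proposition 2 with $\varepsilon=t^2$, and by (c), one of its layers has polarization at least $t^C$ at $\beta_0+t$.

With probability $(1-x)^n$, the origin lies in that layer of a clean film inside the random crystal. Griffiths' inequalities give $P(t)\ge(1-x)^nt^C$. ∎

### Proof of the lower bound in (b) and of (a)

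Let $0\le t\le cx^B$. Put $W_+=W(t+t^2)$, with $W_+=\infty$ at $t=0$. For every arrangement of defects,
$$\chi(I)\le\exp\big(C\log^2(2|I|)\big)\qquad\text{if }|I|<W_+. \tag{9}$$
For $t\le c|I|^{-A}$ this follows from (4). Otherwise $\log(1/t)\le C\log(2|I|)$, and it follows from Proposition 2 with $\varepsilon=t^2$.

Define the transmission of a film $I=[a,b]$ by
$$U(I)=\sum_rG_I((0,a),(r,b)).$$

**Lemma 2.** If $\chi(I)<\infty$ and $I_1,\dots,I_N$ are disjoint subintervals of $I$, then
$$U(I)\le\chi(I)\prod_{i=1}^N\big(C_0\,\chi(I)\,U(I_i)\big).$$

*Proof.* Let $[a',b']\subset I$, and let $u\in I$ lie in a layer not above $a'$. Apply F1 inside the film $[a,b']$, starting from a site $w$ of layer $b'$ and taking $S=[a',b']$. Summing over $w$ gives
$$\sum_{w\text{ in layer }b'}G_{[a,b']}(u,w)\le C\chi(I)\,U([a',b']). \tag{10}$$
Put $V(k)=\sum_rG_I((0,k),(r,b))$. If $b'<b$, then F1 with $S=[a,b']$ and (10) give
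$$V(k)\le C_0\chi(I)U([a',b'])\,V(b'+1)\qquad(k\le a').$$
If $b'=b$, (10) gives the same bound without the last factor. Iterate over the subintervals from bottom to top, and use $V\le\chi(I)$. ∎

*Doubling.* Put $\tau(\ell)=\mathbb E\,U([1,\ell])$. Disjoint films have independent transmissions. For $\ell\ge16$ and $2\ell<W_+$, Lemma 2 and (9) give
$$\tau(2\ell)\le e^{C_1\log^2\ell}\,\tau(\ell)^2 .$$
Therefore $\psi(\ell)=\log\tau(\ell)+3C_1\log^2\ell$ satisfies
$$\psi(2\ell)\le2\psi(\ell). \tag{11}$$

*The initial scale.* Let $\ell_0$ be the first power of two above $C_2x^{-5A}$, with $C_2$ large, and put $L=\lfloor\ell_0^{1/(4A)}\rfloor$. The condition $t\le cx^B$, with $c$ small, ensures $t\le cL^{-A}$. By (c), it also makes $W_+$ exceed any required constant multiple of $\ell_0^2$.

Except with probability $\ell_0e^{-xL}$, every $L$ consecutive layers of $I=[1,\ell_0]$ meet $D$. In that case Proposition 1 gives $\chi(I)\le X:=C\ell_0^{1/4}$.

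For each $a\in I$, Griffiths' inequalities give $\sum_{b}U([a,b])\le X$, the sum being over $b\in I$ with $b\ge a$. Every stretch of $\lceil eC_0X^2\rceil$ layers therefore contains an interval with $C_0XU\le1/e$. Lemma 2 then gives $U(I)\le CXe^{-c\sqrt{\ell_0}}$.

On the exceptional event, use $U\le\chi$ and (9). Altogether,
$$\tau(\ell_0)\le e^{C\log^2\ell_0}\big(e^{-c\sqrt{\ell_0}}+e^{-xL}\big).$$
Since $xL\ge c\,\ell_0^{1/(20A)}$, a large $C_2$ makes $\psi(\ell_0)\le-1$. By (11),
$$\tau(\ell)\le e^{-\ell/\ell_0}\qquad\text{for all powers of two with }\ell_0\le\ell<W_+. \tag{12}$$

*Polarization.* Let $n\ge\ell_0$ be a power of two with $2n+1<W_+$, and let $S=[-n,n]$. By (10) and its mirror image, the exit sum from the origin is at most
$$C\chi(S)\big(U([1,n])+U([-n,-1])\big). \tag{13}$$
F1, (9) and (12) give $P(t)\le\exp(C\log^2n-n/\ell_0)$.

For $t>0$, choose $W_+/8\le n<W_+/4$. Then $\log(1/P)\ge n/(2\ell_0)\ge cx^BW_+$, which completes (b). For $t=0$, letting $n\to\infty$ gives $P(0)=0$.

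*Susceptibility.* At $t=0$, let $S_i=[-n_i,n_i]$ with $n_i=2^i\ell_0$. By F1, passing from $S_i$ to $S_{i+1}$ increases $\sum_vG(0,v)$ by at most $\chi(S_{i+1})$ times (13). Using (4) and (12),
$$\bar\chi(0)\le C\ell_0^A+C\sum_{i\ge0}n_i^{2A}e^{-2^i}\le C\ell_0^{2A}\le Cx^{-B}.$$
Monotonicity in $\beta$ extends both conclusions to $t<0$, which proves (a). ∎

## 3 Discussions

Statements (b) and (c) give, for fixed $x$ and small $t>0$,
$$\exp(-C_x\,t^{-5})\le P(t)\le\exp(-c_x\,t^{-1/170}).$$
The polarization thus appears exactly at $T_0$, but no power law describes its growth. The divergence of the susceptibility at $T_0$ is also removed.

The crude exponents in this display come only from the bounds on the clean quantity $W$. Statement (b) itself loses no power of $t$. If $W(t)$ is of order $t^{-\nu}$, as finite-size scaling predicts with $\nu\approx0.63$, then $\log(1/P)$ is of the same order. The tail proposed in [4] is therefore reduced to a property of clean films. In particular, no arrangement of the defects and no cooperation between clean layers produces a larger tail exponent.

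The trends reported in [1] have exact counterparts in the model. By Griffiths' inequalities, $P$ and $\bar\chi$ cannot increase with $x$. The bound $P\le\exp(-cx^Bt^{-1/A})$ shows that any fixed level of polarization is reached only at a temperature lower than $T_0$ by at least a constant times a power of $x$. The visible transition thus moves down, although the onset of its tail stays at $T_0$.

Evenly spaced defects, $D=L\mathbb Z$, behave differently. The sharpness proof of [16] applies after summing over the $L$ inequivalent layers. There is then a critical point $\beta_L$ below which $\chi$ is finite, and F2 gives $\chi\ge c/(\beta_L-\beta)$. Proposition 1 and statement (c) locate this point for large $L$:
$$cL^{-170}\le\beta_L-\beta_0\le CL^{-1/5}.$$
Two crystals with the same concentration $x=1/L$ can therefore have a sharp and a blurred transition, according to the arrangement of their defects.

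This refines the threshold picture of [1]. As long as the defects are independent planes, no concentration below $x=1$ removes the blurring. Within this description, a return to a sharp transition requires a change in the geometry or the correlations of the defects. The loss of layered structure proposed in [1] would be such a change.

The results concern a uniaxial order–disorder transition with short-range forces. The incommensurate modulation of $TlInS_2$, dipolar fields and the isotope effect of [1] are not treated. The value of $\nu$ is not derived, and the constants on the two sides of (b) do not match. It remains open whether $\log(1/P)/W$ tends to $\log(1/(1-x))$, as the argument of [4] suggests.
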